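\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\mC}{\mathbb C}
\newcommand{\mE}{\mathbb E}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\CSK}{\cC\cS^{\cK}}
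\newcommand{\hK}{{h\cK}}
\newcommand{\hL}{{h\cL}}
\newcommand{\bld}[1]{\mathbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}
\title{Index categories for the rectification of $E_\infty$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagave and Schlichtkrull gave sufficient conditions on a symmetric monoidal category $\cK$ for commutative $\cK$-space monoids to model $E_\infty$ spaces over $B\cK$. We give necessary and sufficient conditions, for arbitrary small $\cK$. Rectification holds over every commutative $\cK$-space monoid if and only if $\cK$ has a homotopy cofinal full subcategory on whose tensor products the permutations act freely. We also determine exactly when the positive projective model structure and its analogues exist and yield a Quillen equivalence.

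If $\cK$ has an initial unit or is Quillen's localization construction on a groupoid, then rectification is decided by the existence of a single suitable object. Two counterexamples show that the global, the local, and the model categorical forms of rectification differ in general.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the range of validity of the rectification theorem for diagram spaces proved by Sagave and Schlichtkrull in \cite{SS}. We first state a general criterion, then turn to model structures and to examples. Throughout, $\cS$ is the category of simplicial sets, which we call spaces.

\subsection{Commutative $\cK$-space monoids and graded $E_\infty$ spaces}
Let $(\cK,\otimes,\bld 0)$ be a small symmetric monoidal category. We may and do assume that it is permutative. Functors $\cK\to\cS$ are called $\cK$-spaces. They form a symmetric monoidal category $\cS^{\cK}$ under the convolution product $\boxtimes$, and $\CSK$ is the category of commutative monoids in it. A \emph{$\cK$-equivalence} is a map inducing a weak equivalence on homotopy colimits $(-)_\hK$. For $A$ in $\CSK$, the space $A_\hK$ is an algebra for the monad $\mE$ of the Barratt--Eccles operad, and it maps to the $\mE$-algebra $B\cK$.

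By \cite[Theorem 1.10(ii)]{SS}, the positive projective model structure on $\CSK$ is Quillen equivalent to $\cS[\mE]/B\cK$ under four hypotheses: $\cK$ has an additive degree functor to $\mathbb N_0$ that detects isomorphisms; all components of the comma categories $(k\otimes-\downarrow l)$ have terminal objects; the full subcategory $\cK_+$ of objects of positive degree is homotopy cofinal; and $\Sigma_n$ acts freely on $\pi_0(k^{\otimes n}\otimes-\downarrow l)$ for $k$ in $\cK_+$. The main examples are the category $\cI$ of finite sets and injections and Quillen's category $\cJ=\Sigma^{-1}\Sigma$.

The question of rectification makes sense without any of these hypotheses. Write $\cM_\infty$ for the $\infty$-category obtained from a category $\cM$ by inverting its weak equivalences. For diagram spaces these are always the $\cK$-equivalences.

\begin{definition}
The category $\cK$ \emph{admits local rectification} if
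\[
(-)_\hK\colon(\CSK/A)_\infty\to(\cS[\mE]/A_\hK)_\infty
\]
is an equivalence for every $A$ in $\CSK$. It \emph{admits rectification} if this holds for the terminal object $A=*$, that is, if $(\CSK)_\infty\to(\cS[\mE]/B\cK)_\infty$ is an equivalence.
\end{definition}

\begin{definition}
A full subcategory $\cL$ of $\cK$ is \emph{free} if for all objects $k_1,\dots,k_n$ in $\cL$ and $l$ in $\cK$, the group $\{\sigma\in\Sigma_n\mid k_{\sigma(i)}=k_i\text{ for all }i\}$ acts freely on the set $\cK(k_1\otimes\dots\otimes k_n,l)$.
\end{definition}

Let $\mC(Y)=\coprod_{n\geq0}Y^{\boxtimes n}/\Sigma_n$ be the free commutative monoid on a $\cK$-space $Y$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every small symmetric monoidal category $\cK$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\cK$ has a full subcategory that is free and homotopy cofinal.
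\item $\cK$ admits local rectification.
\item For every $A$ in $\CSK$, every map of $\mE$-algebras $Z\to A_\hK$ is weakly equivalent over $A_\hK$ to one induced by a map $B\to A$ in $\CSK$.
\item Every $\cK$-space $Y$ receives a $\cK$-equivalence $Y'\to Y$ for which the canonical map $\mE(Y'_\hK)\to\mC(Y')_\hK$ is a weak equivalence.
\end{enumerate}
Moreover, these conditions hold whenever $\cK$ admits rectification and $\CSK$ has a model structure with the $\cK$-equivalences as weak equivalences that is either right proper or lifted from such a model structure on $\cS^{\cK}$.
\end{theorem}

Thus rectification needs neither a degree functor nor any condition on the categories $(k\otimes-\downarrow l)$. On the other hand, no choice of model structure on $\cS^{\cK}$ can extend the theorem of \cite{SS} beyond condition (i).

\subsection{Model structures}
Let $\cL$ be a full subcategory of $\cK$. We call a map of $\cK$-spaces $X\to Y$ an \emph{$\cL$-fibration} if it is a Kan fibration at each object of $\cL$ and the square
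\[
\xymatrix@-1pc{X(k)\ar[r]\ar[d]&X(l)\ar[d]\\Y(k)\ar[r]&Y(l)}
\]
is homotopy cartesian for each morphism $k\to l$ in $\cL$. For $\cL=\cK_+$ these are the positive projective fibrations of \cite{SS}. With the notation $F_k=\cK(k,-)$, the exact form of the model categorical statement is as follows.

\begin{theorem}\label{thm:model}
Let $\cL$ be a homotopy cofinal full subcategory of a small symmetric monoidal category $\cK$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item The $\cK$-equivalences and the $\cL$-fibrations are the weak equivalences and the fibrations of a model structure on $\CSK$, and $\cK$ admits rectification.
\item $\cL$ is free, and $X\boxtimes\mC(F_l)\to X\boxtimes\mC(F_k)$ is a $\cK$-equivalence for every $\cK$-space $X$ and every morphism $k\to l$ in $\cL$.
\end{enumerate}
In this case the model structure is combinatorial and right proper, and a chain of Quillen equivalences connects it to $\cS[\mE]/B\cK$.
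\end{theorem}

\begin{corollary}\label{cor:terminal}
Let $\cL$ be homotopy cofinal. Suppose that for all $k$ in $\cL$, $l$ in $\cK$, and $n\geq1$, each component of $(k^{\otimes n}\otimes-\downarrow l)$ has a terminal object and $\Sigma_n$ acts freely on the set of components. Then the conditions of Theorem~\ref{thm:model} hold.
\end{corollary}

For $\cL=\cK_+$ this recovers the simplicial version of \cite[Theorem 1.10(ii)]{SS}.

\subsection{Examples and counterexamples}
The categories $\cI$ and $\cJ$ each belong to a large family in which rectification itself has an elementary characterization.

\begin{theorem}\label{thm:families}
In both of the following cases, rectification and local rectification are equivalent.
\begin{enumerate}[(i)]
\item Suppose that the unit of $\cK$ is initial. Then $\cK$ admits rectification if and only if it has an object $e$ such that $\Sigma_n$ acts freely on $\cK(e^{\otimes n},l)$ for all $n$ and $l$.
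\item Let $\cK=\cG^{-1}\cG$ be Quillen's localization construction on a small symmetric monoidal groupoid $(\cG,\oplus)$. Then $\cK$ admits rectification if and only if $\cG$ has an object $e$ such that, for every $y$, the cyclic permutation of the first three summands of $e\oplus e\oplus e\oplus y$ differs from the identity.
\end{enumerate}
If in case (ii) such an $e$ exists and all maps $\Aut(y)\to\Aut(x\oplus y)$ are injective, then Theorem~\ref{thm:model} applies for a suitable $\cL$.
\end{theorem}

\begin{example}
Let $\cK$ be a skeleton of the category of finite dimensional vector spaces over a field $\mathbb F$ and injective linear maps, with the direct sum. Taking $e=\mathbb F$, we see that commutative $\cK$-space monoids model all $E_\infty$ spaces. The results of \cite{SS} do not apply: a line in $\mathbb F^2$ has several complements, so the components of $(\mathbb F\oplus-\downarrow\mathbb F^2)$ lack terminal objects.
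\end{example}

\begin{example}
Let $\cG$ be the groupoid of finitely generated projective modules over any non-zero ring $R$, and take $e=R$. We obtain a Quillen equivalence between commutative $\cG^{-1}\cG$-space monoids and $E_\infty$ spaces over the algebraic $K$-theory space of $R$. If $R\cong R\oplus R$, then $(R,R)$ has a non-invertible endomorphism, so there is no degree functor.
\end{example}

One might hope that condition (i) of Theorem~\ref{thm:main} is always equivalent to rectification, or that it always produces a Quillen model structure. Both statements are false.

\begin{theorem}\label{thm:counter}
\begin{enumerate}[(i)]
\item There is a category $\cK$ that admits rectification but not local rectification.
\item There is a category $\cK$ that admits local rectification, but for which no model structure on $\CSK$ has the $\cK$-equivalences as its weak equivalences.
\end{enumerate}
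\end{theorem}

For arbitrary $\cK$ we do not know a characterization of rectification alone, with no requirement on slices or model structures.

\subsection{Relation to other work}
Rectification by means of $\cI$ and its braided variant has been developed further in \cite{KS,NS,SaSw,SchSo}. White \cite{White} and Pavlov and Scholbach \cite{PS} give general criteria for lifting a model structure to algebras and for rectification, and the rectification criterion of \cite{PS} is necessary and sufficient. These criteria concern a given monoidal model category. Theorem~\ref{thm:main} is a criterion on the index category, and by Theorem~\ref{thm:counter}(ii) it covers cases with no model structure to which they could be applied. The second condition in Theorem~\ref{thm:model}(ii) is a form of the monoid axioms used in those papers.

Freeness of $\cL$ is a $\Sigma$-freeness condition on a colored operad, familiar from \cite{BM}. The distinction between rectification and local rectification is modeled on Grothendieck's theory of local test categories \cite{Malt}. The idea of testing strict commutativity on a free $E_\infty$ algebra appears in Lawson's work on $\Gamma$-rings \cite{Lawson}. The cyclic permutation in Theorem~\ref{thm:families}(ii) also governs whether a group completion is a mapping telescope, see \cite[\S5]{BEHKSY}. An earlier example of a Bousfield localization of simplicial algebras that fails to exist is due to Voevodsky, see the discussion in \cite{BW}.

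\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:free} contain preliminaries and the basic facts about free subcategories. The applications come next: Theorem~\ref{thm:families} is proved in Section~\ref{sec:families} and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. They rely on the general theorems, whose proofs are independent of those two sections. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sufficient} and~\ref{sec:necessary}, and Theorem~\ref{thm:model} with its corollary in Section~\ref{sec:model}.

\section{Preliminaries on diagram spaces}\label{sec:prelim}
\subsection{Homotopy colimits}
We use the Bousfield--Kan homotopy colimit. For a $\cK$-set it is the nerve of the category of elements; for instance $(F_k)_\hK=B(k\downarrow\cK)$ is contractible. For a $\cK$-space $X$ it is the diagonal of $[q]\mapsto(X_q)_\hK$. Hence a map that is a $\cK$-equivalence in each simplicial degree is a $\cK$-equivalence. The functor $(-)_\hK$ preserves colimits, and $\cK$-equivalences are closed under filtered colimits.

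If $A$ is a commutative $\cK$-space monoid, then the category of elements of each $A_q$ is permutative. The Barratt--Eccles operad, with $n$th space $E\Sigma_n$, acts on its nerve through the tensor product and the symmetry isomorphisms. This defines the $\mE$-algebra structure on $A_\hK$. A permutation $\sigma$ of tensor factors induces an isomorphism that we denote by $\sigma_*$.

A full subcategory $\cL$ is \emph{homotopy cofinal} if $B(m\downarrow\cL)$ is contractible for all $m$ in $\cK$. Then $X_\hL\to X_\hK$ is a weak equivalence for all $X$. We call $\cL$ a \emph{cosieve} if it contains the target of every morphism whose source it contains. The \emph{support} of a $\cK$-space $X$ is the cosieve of all $k$ with $X(k)\neq\emptyset$. If it is contained in $\cL$, then $X_\hL=X_\hK$.

\subsection{Recollections on homotopy theory}
We use the following standard results.
\begin{enumerate}[(H1)]
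\item Let $\cT$ be a small category with finite coproducts, and let $\cA$ be the category of functors $\cT^{\mathrm{op}}\to\cS$ that preserve finite products. Then $\cA$ has a right proper model structure with objectwise weak equivalences and fibrations, and $\cA_\infty$ is the presentable $\infty$-category $\cP_\Sigma(\cT)$. Its sifted colimits are formed objectwise. A functor from $\cP_\Sigma(\cT)$ to a cocomplete $\infty$-category preserves all colimits if it preserves sifted colimits and its restriction to $\cT$ preserves finite coproducts. This is due to Quillen, Badzioch, Bergner, and Lurie; see \cite[\S\S5.5.8--5.5.9]{HTT}.
\item The category $\cS[\mE]$ has a right proper combinatorial model structure lifted from $\cS$. The functor $\mE$ preserves weak equivalences. The forgetful functor $\cS[\mE]_\infty\to\cS_\infty$ is conservative and preserves sifted colimits \cite[\S7]{PS}.
\item For any object $A$ in a right proper model category $\cM$, the functor $(\cM/A)_\infty\to(\cM_\infty)_{/A}$ is an equivalence; see \cite[Corollary 7.6.13]{Cis} and \cite[\S2]{Rezk}.
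\item A functor with a fully faithful right adjoint is the localization at the maps that it inverts \cite[Proposition 5.2.7.12]{HTT}.
\item Colimits in $\cS_\infty$ are universal: for a map $X'\to Y'$ and a diagram $Y$ of spaces over $Y'$, we have $\colim(Y\times_{Y'}X')\simeq(\colim Y)\times_{Y'}X'$ \cite[\S6.1.3]{HTT}.
\item If $X\to Y$ is a map of $\cL$-spaces whose naturality squares are homotopy cartesian, then $X(k)\simeq Y(k)\times^h_{Y_\hL}X_\hL$ for all $k$ in $\cL$ \cite[Lemma 6.12]{SS}.
\end{enumerate}
The colimit functor $\Fun(\cK,\cS_\infty)\to(\cS_\infty)_{/B\cK}$ has a right adjoint that takes $Z\to B\cK$ to its diagram of fibers. The counit is an equivalence by (H5). So (H4) gives the well-known equivalence
\begin{equation}\label{eq:unstructured}
(-)_\hK\colon(\cS^{\cK})_\infty\xrightarrow{\ \simeq\ }(\cS/B\cK)_\infty
\end{equation}
for every small category $\cK$.

\section{Free subcategories}\label{sec:free}
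We begin with two elementary constructions. The argument for the second is that of \cite[Corollary 5.9]{SS}.

\begin{lemma}\label{lem:elementary}
\begin{enumerate}[(i)]
\item If every object of a full subcategory $\cL'$ receives a morphism from an object of a free subcategory $\cL$, then $\cL'$ is free.
\item If there is a morphism $\bld 0\to e$, then the full subcategory $e\otimes\cK$ on the objects $e\otimes c$ is homotopy cofinal.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose one morphism $\bar k\to k$ with $\bar k$ in $\cL$ for each $k$ in $\cL'$. Precomposition gives a map $\cK(k_1\otimes\dots\otimes k_n,l)\to\cK(\bar k_1\otimes\dots\otimes\bar k_n,l)$. It is equivariant for the permutations preserving $(k_1,\dots,k_n)$, and these act freely on the target.

For (ii), the natural morphism $c\to e\otimes c$ defines a functor $(m\downarrow\cK)\to(m\downarrow e\otimes\cK)$. Both of its composites with the inclusion receive natural transformations from the identity. Hence $B(m\downarrow e\otimes\cK)\simeq B(m\downarrow\cK)$ is contractible.
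\end{proof}

By (i), the closure of a free subcategory under isomorphisms is free. So all conditions in this paper are invariant under symmetric monoidal equivalences, which justifies our assumption that $\cK$ is permutative.

\subsection{Power maps}
Let $B$ be a commutative $\cK$-space monoid and $Y\to B$ a map of $\cK$-spaces. Choose vertices $y_i\in Y(k_i)$ for $1\leq i\leq n$ and a subgroup $\Gamma\subseteq\Sigma_n$ that preserves the tuple of pairs $(k_i,y_i)$. The inclusion $E\Gamma\subseteq E\Sigma_n$ and the $\mE$-action give maps
\begin{equation}\label{eq:power}
B\Gamma\to E\Sigma_n\times_{\Sigma_n}(Y_\hK)^n\to B_\hK.
\end{equation}
Put $k=k_1\otimes\dots\otimes k_n$, and let $b\in B(k)$ be the product of the images of the $y_i$. By commutativity, $b$ is fixed by $\sigma_*$ for all $\sigma\in\Gamma$. By the definition of the $\mE$-action, the composite \eqref{eq:power} is induced by the homomorphism $\sigma\mapsto\sigma_*$ from $\Gamma$ to the automorphisms of $(k,b)$ in the category of elements of $B_0$.

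\begin{lemma}\label{lem:free-algebra}
Let $\cL$ be free, and let $Y$ be a $\cK$-space that in each simplicial degree is a coproduct of $\cK$-sets $F_k$ with $k$ in $\cL$. Then $\mE(Y_\hK)\to\mC(Y)_\hK$ is a weak equivalence.
\end{lemma}
\begin{proof}
Both sides commute with diagonals and filtered colimits, so we may assume that $Y=F_{k_1}\amalg\dots\amalg F_{k_r}$. The identities of the $k_i$ define a weak equivalence $\{1,\dots,r\}\to Y_\hK$. Both $\mE(\{1,\dots,r\})$ and $\mC(Y)_\hK$ are coproducts indexed by tuples $(n_1,\dots,n_r)$. Put $n=\sum n_i$, $\Gamma=\prod\Sigma_{n_i}$, and $k=\bigotimes k_i^{\otimes n_i}$. The corresponding summands are $E\Sigma_n/\Gamma$ and $(F_k/\Gamma)_\hK=B(k\downarrow\cK)/\Gamma$.

The restriction of our map along the weak equivalence $B\Gamma\to E\Sigma_n/\Gamma$ is the power map \eqref{eq:power}. It is the map on $\Gamma$-orbits of the equivariant map $E\Gamma\to B(k\downarrow\cK)$ given by the objects $\sigma_*\colon k\to k$. Source and target are contractible, and $\Gamma$ acts freely on both because $\cL$ is free. So the map on orbits is a weak equivalence.
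\end{proof}

The converse holds without any assumption on $Y$.

\begin{lemma}\label{lem:support}
Let $Y\to B$ be a map from a $\cK$-space to a commutative $\cK$-space monoid. If $\mE(Y_\hK)\to B_\hK$ is a weak equivalence, then the support of $Y$ is free.
\end{lemma}
\begin{proof}
Let $k_1,\dots,k_n$ be in the support and let $\Gamma$ be the group of permutations preserving this tuple. Choose vertices $y_i\in Y(k_i)$ with $y_i=y_j$ whenever $k_i=k_j$. The first map in \eqref{eq:power} is injective on $\pi_1$, as one sees by projecting to $B\Sigma_n$. The second is a weak equivalence onto a union of components. Thus the loop $\sigma_*$ at $(k,b)$ is essential in $B_\hK$ for $\sigma\neq1$. If $f\sigma_*=f$ for some $f\colon k\to l$, then the same relation holds for the morphism $f\colon(k,b)\to(l,f_*b)$ in the category of elements. The loop $\sigma_*$ is then null-homotopic, so $\sigma=1$.
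\end{proof}

\begin{corollary}\label{cor:support}
Let $B$ be a commutative $\cK$-space monoid.
\begin{enumerate}[(i)]
\item If $B_\hK$ is weakly equivalent to $\mE(*)$ as an $\mE$-algebra, then $\cK$ has a non-empty free subcategory.
\item Let $B\to\mC(Y)$ be a map in $\CSK$ such that $B_\hK$ is weakly equivalent to $\mE(Y_\hK)$ in $\cS[\mE]/\mC(Y)_\hK$. Then the preimage $Y'\subseteq B$ of the summand $Y$ has free support, and $Y'\to Y$ is a $\cK$-equivalence.
\end{enumerate}
\end{corollary}
\begin{proof}
For (ii), consider an $\mE$-algebra $Z$ over $\mC(Y)_\hK$ and the preimage $Z_1\subseteq Z$ of $Y_\hK$. The condition that $Z_1\to Y_\hK$ and $\mE(Z_1)\to Z$ be weak equivalences is invariant under weak equivalences over $\mC(Y)_\hK$. It holds for $Z=\mE(Y_\hK)$. Hence it holds for $Z=B_\hK$, where $Z_1=Y'_\hK$, and Lemma~\ref{lem:support} applies. For (i), argue in the same way with the component of $B_\hK$ corresponding to the generator. This component is the homotopy colimit of a non-empty summand of $B$.
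\end{proof}

\section{Initial units and Quillen's localization construction}\label{sec:families}
If $\cK$ admits rectification, then $\mE(*)$ is realized by a commutative $\cK$-space monoid. By Corollary~\ref{cor:support}(i), some object of $\cK$ then spans a free subcategory. We show that for the two families in Theorem~\ref{thm:families} this already implies condition (i) of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:families}(i)]
Let $\bld 0$ be initial. The condition on $e$ says that it spans a free subcategory, so it is necessary. Given such an $e$, there are morphisms $\bld 0\to e$ and $e\to e\otimes c$ for all $c$. By Lemma~\ref{lem:elementary}, $e\otimes\cK$ is free and homotopy cofinal, and Theorem~\ref{thm:main} gives local rectification.
\end{proof}

\subsection{The categories $\cG^{-1}\cG$}
We may take $\cG$ to be permutative. The objects of $\cG^{-1}\cG$ are pairs $(a,b)$ of objects of $\cG$. A morphism $(a,b)\to(c,d)$ is a class $[x,f,g]$ of isomorphisms $f\colon a\oplus x\to c$ and $g\colon b\oplus x\to d$. Here $[x,f,g]=[x',f',g']$ if some $\varphi\colon x\to x'$ satisfies $f=f'(1\oplus\varphi)$ and $g=g'(1\oplus\varphi)$. The monoidal structure is defined componentwise \cite{Grayson}.

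\begin{lemma}\label{lem:commutator}
Let $e$ be as in Theorem~\ref{thm:families}(ii), let $\sigma\in\Sigma_n$, and let $\psi\in\Aut(y)$. If $\sigma_*\oplus\psi$ is the identity of $e^{\oplus n}\oplus y$, then $\sigma=1$.
\end{lemma}
\begin{proof}
Suppose that $\sigma(i)\neq i$. Regard $\sigma$ as an element of $\Sigma_{n+1}$ and let $\tau$ be the transposition of $i$ and $n+1$. On $e^{\oplus(n+1)}\oplus y$ we have $\sigma_*\oplus1=1\oplus\psi^{-1}$, and this commutes with $\tau_*\oplus1$. So the $3$-cycle $\sigma\tau\sigma^{-1}\tau^{-1}$ acts trivially. It is conjugate to $(1\,2\,3)$, which therefore acts trivially on $e^{\oplus3}\oplus(e^{\oplus(n-2)}\oplus y)$. This contradicts the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}(ii) and of the last assertion]
Suppose that there is no such $e$. Given $(a,b)$, there is then an object $x$ such that the cyclic permutation acts trivially on both $a^{\oplus3}\oplus x$ and $b^{\oplus3}\oplus x$. It fixes the morphism $[x,1,1]$ with source $(a,b)^{\otimes3}$. So no object spans a free subcategory, and $\cK$ does not admit rectification.

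Now suppose that $e$ exists. The morphism $[e,1,1]\colon\bld 0\to(e,e)$ shows that $\cL=(e,e)\otimes\cK$ is homotopy cofinal. Fix a presentation $(e\oplus a,e\oplus b)$ for each object of $\cL$. Let $\sigma$ preserve a tuple of objects $(e\oplus a_i,e\oplus b_i)$ and fix a morphism $[x,f,g]$ out of their product. Then $\sigma_*\oplus\varphi$ is the identity of $\bigoplus_i(e\oplus a_i)\oplus x$ for some $\varphi\in\Aut(x)$. After collecting the copies of $e$, Lemma~\ref{lem:commutator} gives $\sigma=1$. Thus $\cL$ is free, and $\cK$ admits local rectification.

Finally assume that the maps $\Aut(y)\to\Aut(x\oplus y)$ are injective. We check the hypotheses of Corollary~\ref{cor:terminal}. An object of $((a,b)\otimes-\downarrow(c,d))$ is given by a pair $(m_1,m_2)$ and a class $[x,f,g]$ with
\[
f\colon a\oplus m_1\oplus x\to c,\qquad g\colon b\oplus m_2\oplus x\to d.
\]
Let $[f]$ be the class of $f$ among the isomorphisms $a\oplus z\to c$ modulo isomorphisms in the variable $z$, and define $[g]$ in the same way. The pair $([f],[g])$ is constant on components, and each such pair is represented by an object with $x=0$.

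A morphism from the above object to an object $(z_1,z_2,[0,f',g'])$ has a representative $(x,u,v)$ with $f=f'(1\oplus u)$ and $g=g'(1\oplus v)$. Such $u$ and $v$ exist if and only if $([f],[g])=([f'],[g'])$, and they are unique by the injectivity assumption. Hence the components correspond to the pairs $([f],[g])$, and each has a terminal object. If $(a,b)=k^{\otimes n}$ with $k$ in $\cL$ and $\sigma\in\Sigma_n$ fixes $[f]$, then $\sigma_*\oplus\psi$ is the identity for some automorphism $\psi$. Again Lemma~\ref{lem:commutator} gives $\sigma=1$.
\end{proof}

\section{Two counterexamples}\label{sec:counter}
We write $\bld 0,\bld 1,\dots$ for the objects of $\cI$. By Theorem~\ref{thm:families}(i), $\cI$ admits rectification.

\subsection{The proof of Theorem~\ref{thm:counter}(i)}
Give the poset $\{0<1\}$ the monoidal structure $\min$. Let $\cK$ be the full monoidal subcategory of $\cI\times\{0<1\}$ on the objects $(\bld n,0)$ and $u=(\bld 0,1)$. Thus $\cK$ consists of $\cI$, a new unit $u$, and one new non-identity morphism $\bld 0\to u$. The only morphism with source $u$ is the identity, so every homotopy cofinal subcategory contains $u$. Since $\Sigma_2$ acts trivially on $\cK(u\otimes u,u)$, no such subcategory is free. By Theorem~\ref{thm:main}, $\cK$ does not admit local rectification.

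The projection $\pi\colon\cK\to\cI$ is strict symmetric monoidal. Left Kan extension and restriction therefore give an adjunction $\pi_!\colon\CSK\rightleftarrows\cC\cS^{\cI}\colon\pi^*$. We have
\[
(\pi_!X)(\bld n)=X(\bld n)\cup_{X(\bld 0)}X(u)
\]
and $\pi_!\pi^*\cong\mathrm{id}$. The nerve of $\cK$ is that of $\cI$ with an edge attached at $\bld 0$. Hence $X_\hK$ is the homotopy pushout of $X_{h\cI}\leftarrow X(\bld 0)\to X(u)$. It follows that the map of $\mE$-algebras $(\pi^*B)_\hK\to B_{h\cI}$ is a weak equivalence for every $B$ in $\cC\cS^{\cI}$. Moreover, $(\pi_!X)_{h\cI}$ is the pushout of
\[
X_{h\cI}\leftarrow X(\bld 0)\times B\cI\to X(u)\times B\cI,
\]
and $B\cI$ is contractible. So $X\to\pi^*\pi_!X$ is a $\cK$-equivalence whenever $X(\bld 0)\to X(u)$ is injective.

The small object argument for the maps $\mC(F_k\times\partial\Delta^p)\to\mC(F_k\times\Delta^p)$ gives a natural level equivalence $QA\to A$ in $\CSK$. In each simplicial degree, $QA$ is free on a coproduct of representables, and hence a coproduct of $\cK$-sets $F_m/\Gamma$. Each of these has at most one element at $\bld 0$, so $QA(\bld 0)\to QA(u)$ is injective. We obtain natural $\cK$-equivalences $A\leftarrow QA\to\pi^*\pi_!QA$. Consequently $\pi_!Q$ takes $\cK$-equivalences to $\cI$-equivalences, and $\pi_!Q\pi^*B\to B$ is an $\cI$-equivalence for every $B$.

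Thus $\pi^*\colon(\cC\cS^{\cI})_\infty\to(\CSK)_\infty$ is an equivalence compatible with homotopy colimits. As $B\cK$ and $B\cI$ are contractible and $\cI$ admits rectification, so does $\cK$.\qed

\subsection{The proof of Theorem~\ref{thm:counter}(ii)}
Let $\cN$ have the objects $0,1,2,\dots,\infty$, with
\[
\cN(i,i')=\mZ/2^i\quad\text{for }i\leq i'<\infty,\qquad\cN(\infty,\infty)=\mZ,
\]
and no other morphisms. Put $i\otimes i'=\min(i,i')$. Both composition and the tensor product of morphisms are given by addition, after reduction to the appropriate quotient of $\mZ$. With the identity as symmetry, $\cN$ is permutative with unit $\infty$. Let $\cK=\cN\times\cI$. The subcategory $\cN\times\cI_+=(\infty,\bld 1)\otimes\cK$ is homotopy cofinal, and projection to $\cI$ shows that it is free. So $\cK$ admits local rectification. The space $B\cK$ has two components; we call the one containing $(0,\bld 0)$ the finite component.

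Suppose that $\CSK$ has a model structure with the $\cK$-equivalences as weak equivalences. Choose a cofibrant $B$ such that $B_\hK$ is weakly equivalent over $B\cK$ to $\mE(*)$, with the generator mapping to $(0,\bld 0)$. Then $B(j,\bld n)\neq\emptyset$ for some $j<\infty$ and some $\bld n$. Let $A$ be the commutative $\cK$-space monoid with $A(i,\bld m)=*$ for $j<i\leq\infty$ and $A(i,\bld m)=\emptyset$ otherwise. The space $A_\hK$ has exactly one component over the finite component of $B\cK$. In particular there is a morphism $\mE(*)\to A_\hK$ in $(\cS[\mE]/B\cK)_\infty$. By rectification it comes from a morphism $B\to A$ in the homotopy category. This is represented by a map $B\to A'$, where $A\to A'$ is a fibrant replacement. Hence $A'(j,\bld n)$ has a vertex $y$.

The automorphism $2^j$ of the unit of $\cK$ fixes the unit element of $A$. It defines a loop $\gamma$ in the simplicial monoid $A_\hK$, and so also in $A'_\hK$. The product of $\gamma$ with $y$ is the constant loop, because $2^j=0$ in $\cN(j,j)$. The product of $\gamma$ with the vertex $(j+1,\bld 0)$ of $A_\hK$ is the loop $2^j\in\cN(j+1,j+1)$. This loop is essential in $A_\hK$, since reduction modulo $2^{j+1}$ maps its component to $B(\mZ/2^{j+1})$ and detects it. But $A_\hK\to A'_\hK$ is a weak equivalence of monoids over $B\cK$. So $y$ and $(j+1,\bld 0)$ lie in the same component of $A'_\hK$, and the two loops are freely homotopic there. This is a contradiction.\qed

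\section{Commutative monoids and graded spaces}\label{sec:sufficient}
In this section $\cL$ is a free and homotopy cofinal full subcategory of $\cK$. We prove that (i) implies (ii) and (iv) in Theorem~\ref{thm:main}.

\subsection{Passage to an algebraic theory}
Let $\cT$ be the full subcategory of $\CSK$ on the objects $\mC(F_{k_1}\amalg\dots\amalg F_{k_r})$ with $r\geq0$ and $k_i$ in $\cL$. It has finite coproducts, and we let $\cA$ be the associated category from (H1). For $B$ in $\cA$ and $k$ in $\cL$ we write $B(k)=B(\mC(F_k))$, so that $B$ has an underlying $\cL$-space.

The functor $\rho\colon\CSK\to\cA$ with $(\rho A)(\mC(\coprod F_{k_i}))=\prod A(k_i)$ has a left adjoint $\lambda$. Both functors are computed in each simplicial degree. Both preserve sifted colimits, since these are formed objectwise in the two categories. The unit $B\to\rho\lambda B$ is an isomorphism for representable $B$. In each simplicial degree any $B$ is a sifted colimit of representables, so the unit is always an isomorphism.

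It follows that $\lambda B$ agrees with $B$ on $\cL$. It also follows that the counit $\lambda\rho A\to A$ is an isomorphism on $\cL$, and hence a $\cK$-equivalence. Put $H(B)=(\lambda B)_\hK$. The natural map $B_\hL\to H(B)$ is a weak equivalence, so $H$ induces a functor $\cP_\Sigma(\cT)\to\cS[\mE]_\infty$.

\begin{lemma}\label{lem:colimits}
The functor $H\colon\cP_\Sigma(\cT)\to\cS[\mE]_\infty$ preserves colimits.
\end{lemma}
\begin{proof}
Its composite with the forgetful functor to $\cS_\infty$ is $B\mapsto\colim_{k\in\cL}B(k)$, which preserves sifted colimits. By (H2), so does $H$. By Lemma~\ref{lem:free-algebra}, $H(\mC(F_{k_1}\amalg\dots\amalg F_{k_r}))$ is the free $\mE$-algebra on the $r$ vertices given by the identities of the $k_i$. Hence $H$ preserves finite coproducts on $\cT$, and (H1) applies.
\end{proof}

\begin{proposition}\label{prop:local}
The category $\cK$ admits local rectification.
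\end{proposition}
\begin{proof}
Fix $A$ in $\CSK$. The pair $(\lambda,\rho)$ induces an adjunction between $\cA/\rho A$ and $\CSK/A$ whose unit is an isomorphism and whose counit is a $\cK$-equivalence. So $(\CSK/A)_\infty$ is the localization of $\cA/\rho A$ at the maps inverted by $H$. These include the objectwise weak equivalences. By (H1) and (H3), it remains to show that
\[
H_A\colon\cP_\Sigma(\cT)_{/\rho A}\to(\cS[\mE]_\infty)_{/A_\hK}
\]
is the localization at the maps that it inverts.

By Lemma~\ref{lem:colimits}, $H_A$ is a colimit preserving functor between presentable $\infty$-categories, so it has a right adjoint. Let $B\to\rho A$ be the value of the right adjoint on an object $Z\to A_\hK$, and let $\epsilon\colon H(B)\to Z$ be the counit. By (H4) it suffices to prove that $\epsilon$ is an equivalence. Consider the diagrams
\begin{equation}\label{eq:counit}
\xymatrix@-.7pc{B(k)\ar[r]\ar[d]&H(B)\ar[r]^-{\epsilon}&Z\ar[d]\\A(k)\ar[rr]&&A_\hK}
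\end{equation}
in $\cS_\infty$. They are natural in the object $k$ of $\cL$.

A point $a$ of $A(k)$ makes $\mC(F_k)$ an object over $\rho A$. The space of maps $\mC(F_k)\to B$ over $\rho A$ is the fiber of $B(k)\to A(k)$ over $a$. Since $H(\mC(F_k))$ is free on the vertex $1_k$, the space of maps $H(\mC(F_k))\to Z$ over $A_\hK$ is the fiber of $Z\to A_\hK$ over the image of $a$. The adjunction identifies these two mapping spaces by $b\mapsto\epsilon\circ H(b)$. Evaluating at $1_k$ shows that this identification is the map of vertical fibers in \eqref{eq:counit}. So \eqref{eq:counit} is cartesian for every $k$ in $\cL$. Now (H5) and cofinality give
\[
H(B)\simeq\colim_{k\in\cL}B(k)\simeq A_\hL\times_{A_\hK}Z\simeq Z,
\]
and the composite is $\epsilon$.
\end{proof}

\begin{proposition}\label{prop:resolution}
Condition (iv) of Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
Given $Y$, let $Y'(l)=\hocolim_{(k\to l)\in(\cL\downarrow l)}Y(k)$. The canonical map $Y'(l)\to Y(l)$ is a weak equivalence for $l$ in $\cL$, because $(\cL\downarrow l)$ then has a terminal object. So $Y'\to Y$ is a $\cK$-equivalence. In degree $q$ we have
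\[
Y'_q=\coprod_{k_0\leftarrow\dots\leftarrow k_q\text{ in }\cL}F_{k_0}\times Y(k_q)_q,
\]
so Lemma~\ref{lem:free-algebra} applies to $Y'$.
\end{proof}

\section{Necessity of the criterion}\label{sec:necessary}
Section~\ref{sec:free} produces free cosieves as the supports of suitable $\cK$-spaces. To obtain one that is also homotopy cofinal, we use a single test object that works against all cosieves at once.

\begin{proposition}\label{prop:test}
For every small category $\cK$ there is a $\cK$-space $Y$ with the following property: if $Y'\to Y$ is a $\cK$-equivalence, then the support of $Y'$ is homotopy cofinal in $\cK$.
\end{proposition}
\begin{proof}
Let $\cL$ be a cosieve, $m$ an object of $\cK$, and $V\to Z=B(m\downarrow\cL)$ a covering. Define a $\cK$-set $V'$ over $F_m$, supported in $\cL$, by letting the fiber of $V'(l)\to\cK(m,l)$ over $f$ be the fiber of $V$ over the vertex $(l,f)$. Then $V'_\hK=V'_\hL=V$. Let $Y(\cL,m,V)$ be the double mapping cylinder of $F_m\leftarrow V'\to F_m$.

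Since $(F_m)_\hK$ is contractible, collapsing the two ends is a weak equivalence from $Y(\cL,m,V)_\hK$ to the unreduced suspension $\Sigma V$. On the other hand, $Y(\cL,m,V)_\hL$ is the double mapping cylinder $T_V$ of $Z\leftarrow V\to Z$. The comparison map from the homotopy colimit over $\cL$ to that over $\cK$ is thereby identified with the collapse map $c_V\colon T_V\to\Sigma V$.

Let $Y$ be the coproduct of the $Y(\cL,m,V)$ over all $\cL$ and $m$, where $V$ runs through $Z$ itself and representatives for the connected coverings of $Z$. Let $Y'\to Y$ be a $\cK$-equivalence and let $\cL$ now be the support of $Y'$. The weak equivalence $Y'_\hK=Y'_\hL\to Y_\hK$ factors through $Y_\hL$. Thus $Y_\hL\to Y_\hK$ has a section up to homotopy, and the same holds for each summand of $Y$. For this $\cL$ and any $m$, all the maps $c_V$ therefore have homotopy sections. We deduce that $Z=B(m\downarrow\cL)$ is contractible.

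First take $V=Z$. The existence of a section shows that $Z$ is non-empty. The map $c_Z\colon Z\times\Delta^1\to\Sigma Z$ is null-homotopic, so $\Sigma Z$ is contractible. Hence $Z$ is connected and has the integral homology of a point.

Next let $C$ be a cyclic subgroup of $\pi_1(Z)$ and $V$ the corresponding connected covering. Let $\tilde Z$ be the universal covering and $\tilde V=V\times_Z\tilde Z$. Then $\tilde V$ is a disjoint union of copies of $\tilde Z$, so $H_1(\tilde V)=0$. The double mapping cylinder $\tilde T$ of $\tilde Z\leftarrow\tilde V\to\tilde Z$ is a covering of $T_V$. Since $\Sigma V$ is simply connected, a homotopy section of $c_V$ lifts to $\tilde T$. The composite $\tilde T\to T_V\to\Sigma V$ factors through $\Sigma\tilde V$. So the identity of $H_2(\Sigma V)\cong H_1(V)\cong C$ factors through $H_2(\Sigma\tilde V)\cong H_1(\tilde V)=0$. Thus $C$ is trivial. It follows that $Z$ is simply connected, and hence contractible.
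\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:local} and~\ref{prop:resolution}, (i) implies (ii) and (iv). Condition (iii) is the essential surjectivity of the functors in (ii). Let $Y$ be the $\cK$-space from Proposition~\ref{prop:test}. If (iii) holds, apply it to $\mE(Y_\hK)\to\mC(Y)_\hK$ and use Corollary~\ref{cor:support}(ii). If (iv) holds, apply it to $Y$ and use Lemma~\ref{lem:support}. In either case we obtain a $\cK$-equivalence $Y'\to Y$ such that $Y'$ has free support. This support is homotopy cofinal, so (i) holds.

For the last assertion, suppose that $\cK$ admits rectification. If $\CSK$ has a right proper model structure with the $\cK$-equivalences as weak equivalences, then (H3) gives (ii). Suppose instead that it has a model structure lifted from $\cS^{\cK}$. In the commutative square
\[
\xymatrix@-.7pc{(\CSK)_\infty\ar[r]\ar[d]&(\cS[\mE]/B\cK)_\infty\ar[d]\\(\cS^{\cK})_\infty\ar[r]&(\cS/B\cK)_\infty}
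\]
the horizontal functors are equivalences, by assumption and by \eqref{eq:unstructured}. The vertical forgetful functors have the derived functors of $\mC$ and $\mE$ as left adjoints. For cofibrant $Y'$, the map $Y'\to\mC(Y')$ is the unit of the left hand adjunction. So $Y'_\hK\to\mC(Y')_\hK$ is a unit for the right hand adjunction, which means that $\mE(Y'_\hK)\to\mC(Y')_\hK$ is a weak equivalence. Cofibrant replacement in $\cS^{\cK}$ now gives (iv).
\end{proof}

\section{Model structures on commutative $\cK$-space monoids}\label{sec:model}
In this section $\cL$ is homotopy cofinal. For $\alpha\colon k\to l$ in $\cL$, let $M_\alpha$ be the mapping cylinder of $\alpha^*\colon F_l\to F_k$ and let $j_\alpha\colon F_l\to M_\alpha$ be the front inclusion. As in \cite[\S6]{SS}, let $I$ be the set of maps $F_k\times i$, where $k$ is in $\cL$ and $i$ is a boundary inclusion $\partial\Delta^p\to\Delta^p$. Let $J$ consist of the maps $F_k\times h$, where $k$ is in $\cL$ and $h$ is a horn inclusion, and of the pushout-products $j_\alpha\Box i$. The maps in $J$ are relative $I$-cell complexes.

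\begin{lemma}\label{lem:fibrations}
\begin{enumerate}[(i)]
\item The $J$-injective maps are the $\cL$-fibrations.
\item The $I$-injective maps are the $\cL$-fibrations that are $\cK$-equivalences.
\item The base change of a $\cK$-equivalence along an $\cL$-fibration is a $\cK$-equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Lifting against the maps $F_k\times h$ says that $X\to Y$ is a Kan fibration on $\cL$. In that case
\[
\Map(M_\alpha,X)\to X(l)\times_{Y(l)}\Map(M_\alpha,Y)
\]
is a Kan fibration, and lifting against all $j_\alpha\Box i$ says that it is acyclic. As $M_\alpha\to F_k$ is a simplicial homotopy equivalence, this means that the square for $\alpha$ is homotopy cartesian. This proves (i).

The $I$-injective maps are those that are acyclic Kan fibrations on $\cL$. So (ii) follows from cofinality and (H6).

For (iii), let $X\to Y$ be an $\cL$-fibration, $Y'\to Y$ a $\cK$-equivalence, and $X'$ the pullback. By (H6) we have $X'(k)\simeq Y'(k)\times^h_{Y_\hL}X_\hL$ for $k$ in $\cL$. Then (H5) gives $X'_\hL\simeq Y'_\hL\times^h_{Y_\hL}X_\hL\simeq X_\hL$.
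\end{proof}

\begin{lemma}\label{lem:pushouts}
Suppose that $X\boxtimes\mC(F_l)\to X\boxtimes\mC(F_k)$ is a $\cK$-equivalence for all $X$ and all $k\to l$ in $\cL$. Then every cobase change in $\CSK$ of a map in $\mC(J)$ is a $\cK$-equivalence.
\end{lemma}
\begin{proof}
The category $\CSK$ consists of the simplicial algebras for a many-sorted algebraic theory. So it has the levelwise model structure of (H1). In particular, for any $k$ and any acyclic cofibration $h$ in $\cS$, the cobase changes of $\mC(F_k\times h)$ are level equivalences.

Write $j_\alpha\Box i\colon U_\alpha\to V_\alpha$, and let $A\to A_\alpha$ be the cobase change of $\mC(j_\alpha\Box i)$ along a map $\mC(U_\alpha)\to A$. Let $1$ denote the identity of $l$. The map $M_1\to M_\alpha$ induces a map from $U_1\to V_1$ to $U_\alpha\to V_\alpha$, and hence a factorization $A\to A_1\to A_\alpha$. Since $U_1\to V_1$ is the product of $F_l$ with an acyclic cofibration, $A\to A_1$ is a level equivalence.

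In simplicial degree $q$ there are finite sets $S$ and $S'$ such that
\[
(V_\alpha)_q=(U_\alpha)_q\amalg(F_l\times S)\amalg(F_k\times S').
\]
The same decomposition holds for $V_1$, with $F_l$ in place of $F_k$. So $(A_1)_q\to(A_\alpha)_q$ is the map
\[
A_q\boxtimes\mC(F_l)^{\boxtimes S}\boxtimes\mC(F_l)^{\boxtimes S'}\to A_q\boxtimes\mC(F_l)^{\boxtimes S}\boxtimes\mC(F_k)^{\boxtimes S'}
\]
induced by $\alpha^*$ on the last factors. It is a finite composite of $\cK$-equivalences by hypothesis. Hence $A_1\to A_\alpha$ is a $\cK$-equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Assume (ii). The category $\CSK$ is locally presentable, and $\cK$-equivalences are closed under transfinite composition. By Lemmas~\ref{lem:fibrations} and~\ref{lem:pushouts}, the sets $\mC(I)$ and $\mC(J)$ satisfy the recognition theorem \cite[Theorem 2.1.19]{Hovey}. This gives a combinatorial model structure, which is right proper by Lemma~\ref{lem:fibrations}(iii). Rectification holds by Theorem~\ref{thm:main}. Combinatorial model categories with equivalent $\infty$-categories are connected by a chain of Quillen equivalences, see \cite{Dugger} and \cite[Remark A.3.7.7]{HTT}. This proves (i) and the last assertion.

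Conversely, assume (i). By Lemma~\ref{lem:fibrations}(i), $\mC(j_\alpha)$ is an acyclic cofibration. So is its cobase change $\mC(X)\boxtimes\mC(F_l)\to\mC(X)\boxtimes\mC(M_\alpha)$. Passing to a summand, we see that $X\boxtimes\mC(F_l)\to X\boxtimes\mC(M_\alpha)$ is a $\cK$-equivalence. The functor $X\boxtimes\mC(-)$ preserves simplicial homotopies, so $X\boxtimes\mC(M_\alpha)\to X\boxtimes\mC(F_k)$ is a level equivalence. This gives the second condition in (ii).

To see that $\cL$ is free, let $k_1,\dots,k_r$ be in $\cL$ and put $Y=\coprod F_{k_i}$. The model structure is right proper, so $\cK$ admits local rectification by Theorem~\ref{thm:main}. Choose a map $B\to\mC(Y)$ realizing $\mE(Y_\hK)\to\mC(Y)_\hK$. After a factorization we may assume that it is an $\cL$-fibration. Its restriction $Y'\to Y$ is an $\cL$-fibration, and by Corollary~\ref{cor:support}(ii) it is a $\cK$-equivalence and $Y'$ has free support. By Lemma~\ref{lem:fibrations}(ii), the maps $Y'(k_i)\to Y(k_i)$ are surjective. Hence $k_1,\dots,k_r$ lie in a common free subcategory. As freeness involves only finitely many objects at a time, $\cL$ is free.
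\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:terminal}]
Let $k_1,\dots,k_r$ be distinct objects of $\cL$, and suppose that $(\sigma_1,\dots,\sigma_r)\in\prod\Sigma_{n_i}$ fixes a morphism $f\colon\bigotimes k_i^{\otimes n_i}\to l$. Regard $f$ as an object of $(k_i^{\otimes n_i}\otimes-\downarrow l)$. The other permutations define an isomorphism between $f$ and its translate by $\sigma_i$. So $\sigma_i$ fixes a component, and $\sigma_i=1$. Thus $\cL$ is free.

For the second condition we follow the proof of \cite[Proposition 8.2]{SS}. The $\cK$-space $X\boxtimes F_{k^{\otimes n}}$ is the left Kan extension of $X$ along $k^{\otimes n}\otimes-$. Because of the terminal objects, it is level equivalent to the homotopy left Kan extension. This gives a chain of weak equivalences $(X\boxtimes F_{k^{\otimes n}})_\hK\simeq X_\hK$ that is natural in $k$. Hence $X\boxtimes F_{l^{\otimes n}}\to X\boxtimes F_{k^{\otimes n}}$ is a $\cK$-equivalence for every $k\to l$ in $\cL$. The group $\Sigma_n$ acts freely on source and target, since at each level they map equivariantly to the sets of components in the hypothesis. So the map on $\Sigma_n$-orbits is a $\cK$-equivalence. Taking the coproduct over $n$ finishes the proof.
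\end{proof}

\begin{thebibliography}{99}
\bibitem{BEHKSY} T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo, and M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, arXiv:1911.02262.
\bibitem{BW} M.~Batanin and D.~White, \emph{Left Bousfield localization without left properness}, arXiv:2001.03764.
\bibitem{BM} C.~Berger and I.~Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. \textbf{431} (2007), 31--58.
\bibitem{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.
\bibitem{Dugger} D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001), 177--201.
\bibitem{Grayson} D.~Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. \textbf{551}, Springer, 1976, 217--240.
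\bibitem{Hovey} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.
\bibitem{KS} D.~Kodjabachev and S.~Sagave, \emph{Strictly commutative models for $E_\infty$ quasi-categories}, arXiv:1408.0116.
\bibitem{Lawson} T.~Lawson, \emph{Commutative $\Gamma$-rings do not model all commutative ring spectra}, Homology Homotopy Appl. \textbf{11} (2009), no.~2, 189--194.
\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem{Malt} G.~Maltsiniotis, \emph{La th\'eorie de l'homotopie de Grothendieck}, Ast\'erisque \textbf{301} (2005).
\bibitem{NS} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, arXiv:1506.01475.
\bibitem{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018), 559--601; arXiv:1410.5675.
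\bibitem{Rezk} C.~Rezk, \emph{Every homotopy theory of simplicial algebras admits a proper model}, Topology Appl. \textbf{119} (2002), 65--94.
\bibitem{SS} S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric spectra}, Adv. Math. \textbf{231} (2012), 2116--2193; arXiv:1103.2764.
\bibitem{SaSw} S.~Sagave and S.~Schwede, \emph{Homotopy invariance of convolution products}, arXiv:1907.05188.
\bibitem{SchSo} C.~Schlichtkrull and M.~Solberg, \emph{Braided injections and double loop spaces}, arXiv:1403.1101.
\bibitem{White} D.~White, \emph{Model structures on commutative monoids in general model categories}, arXiv:1403.6759.
\end{thebibliography}
\end{document}
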